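\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\add}{\operatorname{add}}
\newcommand{\proj}{\operatorname{proj}}
\newcommand{\Kb}{\mathsf{K}^{\rm b}}
\newcommand{\Sp}{\mathsf{Sp}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\comp}[1]{\langle #1\rangle}

\begin{document}
\title{Tilting-connectedness of Brauer graph algebras}
\author{Claude}
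\date{Autonomous unpublished manuscript}

\begin{abstract}
Tilting mutation of a Brauer graph algebra is described by flips of its Brauer graph. We determine when this procedure reaches every tilting complex: a non-local Brauer graph algebra is tilting-connected if and only if its Cartan matrix has rank at least two. To prove this, we classify the tilting complexes of all non-local Brauer graph algebras by graded graphs on a surface. As an application, derived equivalent Brauer graph algebras of Cartan rank at least two are always related by flips.
\end{abstract}
\maketitle

\section{Introduction}

Derived equivalences are governed by tilting complexes \cite{R1}. Over a symmetric algebra, tilting mutation \cite{AI} exchanges any indecomposable summand of a tilting complex, and it is the standard way to produce new ones. For Brauer graph algebras, that is, for symmetric special biserial algebras, Aihara \cite{A2} extended work of Kauer \cite{K} and proved that a mutation changes the Brauer graph by a local move, called a flip. This theorem says nothing about the tilting complexes that cannot be reached by mutation. We are thus led to the following problem.

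\begin{problem}
Determine the Brauer graph algebras which are \emph{tilting-connected}, that is, over which every basic tilting complex is obtained from the algebra by iterated irreducible mutation.
\end{problem}

Local algebras are tilting-connected \cite{AI}. Our main theorem settles all other cases, in every characteristic and for all multiplicities.

\begin{theorem}[Theorem \ref{main}]\label{intro1}
Let $G$ be a Brauer graph with at least two edges and $A$ its Brauer graph algebra. The following are equivalent:
\begin{enumerate}[{\rm (1)}]
\item $A$ is tilting-connected;
\item $A[1]$ is obtained from $A$ by iterated irreducible mutation;
\item $G$ has at least three vertices, or it has two vertices and a loop;
\item the Cartan matrix of $A$ has rank at least two.
\end{enumerate}
If these conditions fail, then no two of the shifts $A[i]$ are related by iterated irreducible mutation.
\end{theorem}

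Tilting-connectedness was known for Brauer trees \cite{A1} and, more generally, for graphs with no even cycle and at most one odd cycle \cite{AAC}. These are exactly the tilting-discrete Brauer graph algebras, and the proofs rest on that finiteness. In the opposite direction, Aihara, Grant and Iyama found that the algebra of the digon is not tilting-connected. Further examples are given in \cite{A3}, where the number of components and the position of the even shifts are left open. For two-term complexes, Asai \cite[Corollary 6.6]{As} showed that the mutation graph of a connected special biserial algebra has at most two components. The condition on the Cartan rank appears in the work of He and Le \cite{HL}, which also concerns two-term complexes. Two-term results do not imply Theorem \ref{intro1}, since two tilting complexes need not be joined by a chain of two-term ones.

The first step of the proof extends the compatibility theorem of \cite{A2} to all tilting complexes. The graph $G$ determines a surface with a line field. A \emph{graded spine} is a graph which fills this surface, together with an integer at each vertex, subject to a condition on winding numbers.

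\begin{theorem}[Theorem \ref{model}]\label{intro2}
The basic tilting complexes over a non-local Brauer graph algebra correspond bijectively to graded spines. Under this bijection, irreducible mutation is flip.
\end{theorem}

The two-term case goes back to the signed walks of \cite{AAC}. For the general case we lift complexes to an infinite-dimensional gentle algebra, following Rickard \cite{R2}, Eisele \cite{E} and Gnedin \cite{Gn}, and then use the surface model of \cite{OPS,APS}. When $G$ is not bipartite, the lifting is along a normal element which need not be central, so we give it in full.

The second and main step is to connect all graded spines by flips (Theorem \ref{connected}). We argue by induction, deleting an edge so as to merge two faces or to remove a handle. This is a combinatorial counterpart of breaking up a zero and bubbling a handle in the study of strata of differentials \cite{KZ,CG}. We also use surgery of arcs as in \cite{H}, and a peak-lowering argument in the style of \cite{BB}.

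Opper and Zvonareva \cite{OZ} classified Brauer graph algebras up to derived equivalence by means of $A_\infty$-categories, and pointed out that flips do not suffice in general. As an application we show that this failure is confined to Cartan rank one, which gives a converse to the theorem of \cite{A2}.

\begin{theorem}[Corollary \ref{flipequiv}]
Let $G$ satisfy the conditions of Theorem \ref{intro1}. The algebra of a Brauer graph $G'$ is derived equivalent to that of $G$ if and only if $G'$ is obtained from $G$ by flips and inverse flips.
\end{theorem}

In Cartan rank one there are infinitely many mutation classes of tilting complexes, and we do not classify them.

Section \ref{s:bga} fixes notation. Section \ref{s:spines} introduces graded spines and states the two theorems about them, from which Section \ref{s:main} deduces the main theorem and its applications. The two theorems are proved in Sections \ref{s:model} and \ref{s:proof}.

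\section{Brauer graph algebras}\label{s:bga}

In this section we collect the definitions and the known results on mutation that we need.

\begin{notation}
We work over an algebraically closed field $k$, with finitely generated right modules. Paths are composed from left to right, so an arrow $i\to j$ gives a map $P_j\to P_i$ of indecomposable projective modules.
\end{notation}

A \emph{Brauer graph} $G$ is a finite connected graph with, at each vertex $v$, a cyclic (clockwise) ordering of the ends of edges and a multiplicity $m_v\geq1$. For an end $h$, we write $\bar h$ for the other end of its edge, $h^+$ for the next end at its vertex, and $m(h)$ for the multiplicity of that vertex. The sector from $h$ to $h^+$ is the \emph{corner} following $h$. A vertex with only one end is a \emph{leaf}.

\begin{definition}
The quiver $Q$ has the edges of $G$ as vertices, and for each end $h$ an arrow $\alpha_h$ from the edge of $h$ to the edge of $h^+$. Let $C_h=\alpha_h\alpha_{h^+}\cdots$ be the cycle going once around the vertex of $h$. We put
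\[\Lambda_G=kQ/(\alpha_h\alpha_{h'}\mid h'\neq h^+),\qquad
A_G=\Lambda_G/\bigl(C_h^{m(h)}-C_{\bar h}^{m(\bar h)}\mid h\text{ an end}\bigr).\]
The symmetric algebra $A_G$ is the \emph{Brauer graph algebra} of $G$.
\end{definition}

\begin{lemma}\label{cartan}
The Cartan matrix of $A_G$ has rank at least two if and only if $G$ has at least three vertices, or two vertices and a loop.
\end{lemma}
\begin{proof}
Let $b_{ve}$ be the number of ends of the edge $e$ at $v$. The Cartan matrix has entries $\sum_v m_vb_{ve}b_{vf}$, so it has the same rank as $(b_{ve})$. This rank is the number of vertices, minus one if $G$ is bipartite.
\end{proof}

A complex $T$ is \emph{presilting} if $\Hom(T,T[i])=0$ for all $i>0$. Over a symmetric algebra $A$, a complex in $\Kb(\proj A)$ is tilting if and only if it is presilting and generates $\Kb(\proj A)$ as a thick subcategory. A basic tilting complex has as many indecomposable summands as $A$.

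Let $T=P\oplus X$ be a basic tilting complex, and take a triangle $X'\to P'\to X\to X'[1]$ whose second map is a minimal right $\add P$-approximation. The tilting complex $\mu_X^+(T)=P\oplus X'$ is the \emph{right mutation} of $T$, and the inverse operation is \emph{left mutation} \cite{AI}. They are \emph{irreducible} if $X$ is indecomposable. For $T=A$ we then obtain the Okuyama--Rickard complexes.

The flip $\mu_e^+(G)$ of a Brauer graph is recalled in Definition \ref{flip}. It keeps the vertices and their multiplicities.

\begin{theorem}[\cite{A2}]\label{aihara}
For every edge $e$ of $G$, the endomorphism algebra of $\mu^+_{P_e}(A_G)$ is isomorphic to $A_{\mu_e^+(G)}$, with summands corresponding to edges. The dual statement holds for left mutation and inverse flip.
\end{theorem}

\begin{theorem}[{\cite[Theorem 6.7]{AAC}}]\label{aac}
If $G$ has no cycle of even length and at most one cycle of odd length, then $A_G$ is tilting-discrete, and hence tilting-connected.
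\end{theorem}

\section{Flip of graded spines}\label{s:spines}

This section introduces the combinatorial objects which describe tilting complexes.

\subsection{Line fields}

Let $\Sigma$ be a closed connected oriented surface of genus $g$. Let $V$ and $F$ be disjoint non-empty finite subsets of $\Sigma$, whose points we call \emph{vertices} and \emph{holes}, and put $\Sigma^\circ=\Sigma\setminus(V\cup F)$. Let $\eta$ be a line field on $\Sigma^\circ$ which is radial near each vertex. The \emph{perimeter} of a hole $z$ is the integer $p(z)$ such that $\eta$ has index $1-p(z)/2$ at $z$. By the Poincar\'e--Hopf theorem,
\begin{equation}\label{GB}
\sum_{z\in F}(p(z)-2)=4g-4+2|V|.
\end{equation}
Let $\rho\in H^1(\Sigma\setminus F;\Z/2)$ be the obstruction to orienting $\eta$. Its value on a small loop around $z$ is $p(z)$ modulo $2$.

\begin{definition}
We call $S=(\Sigma,V,F,\eta)$ a \emph{graded surface} if all perimeters are positive, and we put $n=|V|+|F|+2g-2$. It is \emph{flexible} if $|V|\geq3$, or $|V|=2$ and $\rho\neq0$.
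\end{definition}

We measure winding numbers in clockwise half-turns of the tangent line relative to $\eta$. The following facts are standard; see \cite{Ch} and \cite[Section 1.1]{APS}. Homotopy classes of line fields on $\Sigma^\circ$ form a torsor under $H^1(\Sigma^\circ;\Z)$, via differences of winding numbers. Modulo $2$, this difference is the difference of the classes $\rho$. Dragging a vertex along a closed path $x$ changes the winding number of each closed curve $c$ by $\pm2\,x\cdot c$, where $x\cdot c$ is the intersection number in $\Sigma$.

\subsection{Graded spines}

An \emph{arc} is a non-contractible path with endpoints in $V$ and interior in $\Sigma^\circ$, up to homotopy. We take it radial near its ends, so that an oriented arc $\gamma$ has a winding number $w(\gamma)\in\Z$. A \emph{graded arc} carries an integer \emph{label} at each end, such that $w(\gamma)$ is the terminal label minus the initial one. Arcs are called disjoint if they meet at most in their endpoints.

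A collection of graded arcs is \emph{compatible} if the arcs are simple and pairwise disjoint, and all ends at any one vertex have the same label. Let $R$ be a component of the complement of $V$ and such a collection, and suppose that $R$ has $r$ sides. The Poincar\'e--Hopf theorem gives
\begin{equation}\label{region}
\sum_{z\in F\cap R}(p(z)-2)=r-2\chi(R).
\end{equation}
If the winding number of one side differs by $j$ from the value prescribed by the labels, then the two sides of \eqref{region} differ by $\pm j$.

\begin{definition}
A \emph{spine} is a graph $\Gamma\subset\Sigma\setminus F$ with vertex set $V$, up to isotopy, such that each face is a disc containing exactly one hole. It has $n$ edges. A \emph{grading} of $\Gamma$ is a function $d:V\to\Z$ with $w(e)=d(v')-d(v)$ for each edge $e$ from $v$ to $v'$.
\end{definition}

A spine $\Gamma$ defines a line field $\eta_\Gamma$. It is tangent to the edges and radial at the vertices, and its singular leaves join each hole to the corners of its face. In particular, a Brauer graph $G$ is a spine of a graded surface $S_G$ with line field $\eta_G$, and it has the grading $d=0$.

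\begin{lemma}\label{gradable}
A spine $\Gamma$ has a grading if and only if $\eta_\Gamma$ is homotopic to $\eta$. In that case the face of $z$ has $p(z)$ sides, and $\rho(c)$ is the length of $c$ modulo $2$ for each cycle $c$ of $\Gamma$.
\end{lemma}
\begin{proof}
The surface $\Sigma^\circ$ retracts onto the union of the edges and small circles around the vertices, and the two line fields agree near $V$. So their difference is represented by the cochain $e\mapsto w(e)$, which is a coboundary exactly when a grading exists. The remaining assertions are clear for $\eta_\Gamma$.
\end{proof}

Thus $S_G$ is flexible if and only if $G$ satisfies the condition of Lemma \ref{cartan}. Replacing $\eta$ by a homotopic line field only adds a fixed function to all gradings.

\subsection{Flip}

We let an end $h$ also stand for its edge oriented away from $h$, so that $\bar h=h^{-1}$.

\begin{definition}\label{flip}
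Let $n\geq2$ and let $e=\{h,\bar h\}$ be an edge of a spine $\Gamma$. Let $s$ and $t$ be the first ends not belonging to $e$ which follow $h$ and $\bar h$, respectively. The \emph{flip} $\mu_e^+(\Gamma)$ is obtained by sliding the two ends of $e$ along $s$ and $t$. That is, $e$ is replaced by the arc
\[s^{-1}\,h\,t,\]
pushed off the vertices into the sectors from $h$ to $s$ and from $\bar h$ to $t$. If $h$ (respectively, $\bar h$) is at a leaf, then $s$ (respectively, $t$) is omitted.
\end{definition}

The new ends come directly after $\bar s$ and $\bar t$. The two turns contribute $+1$ and $-1$ to the winding number. So a grading $d$ of $\Gamma$ gives a grading of $\mu_e^+(\Gamma)$: we raise $d$ by one at a leaf of $e$, and keep it elsewhere. Let $\Sp(S)$ be the graph whose vertices are the graded spines and whose edges are the flips.

The following two theorems are proved in Sections \ref{s:model} and \ref{s:proof}, respectively.

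\begin{theorem}\label{model}
Let $G$ be a Brauer graph with at least two edges. There is a bijection $\Gamma\mapsto T(\Gamma)=\bigoplus_{e}T_e$ from the graded spines of $S_G$ to the isomorphism classes of basic tilting complexes over $A_G$, where the indecomposable complex $T_e$ depends only on the graded arc $e$. It sends $G$ with the constant grading $-i$ to $A_G[i]$, and
\[T(\mu_e^+(\Gamma))\simeq\mu^+_{T_e}(T(\Gamma)).\]
\end{theorem}

\begin{theorem}\label{connected}
If $S$ is a flexible graded surface, then $\Sp(S)$ is connected.
\end{theorem}

\section{Tilting-connectedness}\label{s:main}

We now deduce the main theorem and give some applications.

\begin{theorem}\label{main}
Let $G$ be a Brauer graph with at least two edges. If $G$ has at least three vertices, or two vertices and a loop, then $A_G$ is tilting-connected. Otherwise no two of the shifts $A_G[i]$ are related by iterated irreducible mutation.
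\end{theorem}
\begin{proof}
The first assertion follows from Theorems \ref{model} and \ref{connected}. In the remaining case, Lemma \ref{gradable} shows that every graded spine of $S_G$ either has one vertex, or has two vertices and no loop. So each of its $n\geq2$ edges meets every vertex, and there is no leaf. Hence flips do not change the function $d$, which equals $-i$ for $A_G[i]$.
\end{proof}

Together with Lemma \ref{cartan}, this proves Theorem \ref{intro1}.

\begin{corollary}\label{flipequiv}
Assume that the Cartan matrix of $A_G$ has rank at least two.
\begin{enumerate}[{\rm (1)}]
\item For every graded spine $\Gamma$ we have $\End(T(\Gamma))\simeq A_\Gamma$, where the vertices keep their multiplicities.
\item A Brauer graph algebra $A_{G'}$ is derived equivalent to $A_G$ if and only if $G'$ is isomorphic to a graph obtained from $G$ by flips and inverse flips.
\end{enumerate}
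\end{corollary}
\begin{proof}
Join $G$ to $\Gamma$ in $\Sp(S_G)$. Since mutation commutes with derived equivalences, (1) follows by applying Theorems \ref{model} and \ref{aihara} at each step. Then (2) follows from \cite{R1}, because a non-local Brauer graph algebra determines its Brauer graph; see \cite[Section 1.2]{OZ}.
\end{proof}

\begin{example}
\begin{enumerate}[(1)]
\item The algebra of a cycle of even length is never tilting-discrete. It is tilting-connected exactly when the length is at least four.
\item The assumption of Corollary \ref{flipequiv} is needed in (2), as the observation in \cite{OZ} shows. For instance, join two vertices of multiplicity one by five edges, with cyclic ordering $(12345)$ at both. Every flip of this graph is isomorphic to it. Replacing one ordering by $(13524)$ gives a different graph. Both graphs are bipartite with one face, so their algebras are derived equivalent by \cite[Theorem 7.12]{OZ}.
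\end{enumerate}
\end{example}

It is asked in \cite{A3} whether the disconnected examples become connected when reducible mutations are allowed. In Cartan rank one this can fail as well.

\begin{corollary}
Let $G$ have two vertices $u,v$, no loop, and positive genus. Then some tilting complex cannot be reached from $A_G$ even by mutations at arbitrary direct summands.
\end{corollary}
\begin{proof}
A mutation at a proper summand keeps an edge, and so it keeps $d$. The mutation at the whole complex is a shift. Hence $d(u)-d(v)$ is invariant.

By \eqref{GB} there is a hole $z$ with $p(z)>2$. Let $e$ be a side of its face. Let $\varphi$ drag $u$ once around $z$ inside this face, in such a way that $e$ and $\varphi(e)$ bound a bigon containing $z$. The path of $u$ is null-homologous in $\Sigma$, so $\varphi(G)$ has a grading $d$ by Lemma \ref{gradable}. By \eqref{region} we have $w(\varphi(e))=\pm(p(z)-2)$, whence $d(u)\neq d(v)$.
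\end{proof}

\section{Tilting complexes and graded spines}\label{s:model}

In this section we prove Theorem \ref{model}. Put $\Lambda=\Lambda_G$ and $A=A_G$. Give the arrows positive integral \emph{weights} such that all the cycles $C_h^{m(h)}$ have the same weight. A complex is \emph{weighted} if its terms are graded by weight and its differential preserves weights. Morphism spaces are taken without regard to weights; between weighted complexes they are graded by weight.

\subsection{String complexes}

An arc $\gamma$ of $S_G$ is homotopic to a unique path which runs along edges $e_1,\dots,e_r$ of $G$ and, between consecutive edges, turns around a vertex through a non-zero number of corners. Each turn is a non-zero path in $\Lambda$. It gives a map $P_{e_{i+1}}\to P_{e_i}$ if it is clockwise, and a map $P_{e_i}\to P_{e_{i+1}}$ otherwise. A turn contributes $-1$ or $+1$ to $w(\gamma)$, respectively. So a graded arc gives a \emph{string complex} $X_\gamma\in\Kb(\proj\Lambda)$ with these maps as differential, in which the degrees of $P_{e_1}$ and $P_{e_r}$ are the labels. It can be weighted.

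A finite-dimensional gentle algebra is given in the same way by a graph with \emph{linear} orderings at the vertices. This graph thickens to a surface with the vertices on the boundary, and string complexes are defined as above. We use the following results of \cite{OPS}; see also \cite[Section 2]{APS}.

\begin{proposition}\label{ops}
Let $B$ be a finite-dimensional gentle algebra of finite global dimension.
\begin{enumerate}[{\rm (1)}]
\item The indecomposable objects of $\Kb(\proj B)$ are the string complexes, which correspond bijectively to graded arcs, and the band complexes. A band complex $X$ has $\Hom(X,X[1])\neq0$.
\item For arcs in minimal position, the morphisms of all degrees between their string complexes have the following basis, apart from identity maps. An interior crossing gives one morphism in each direction, of degrees $i$ and $1-i$ for some $i$. Two ends at a common vertex give one morphism from the later end to the earlier one, whose degree is the label of the target end minus that of the source end.
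\item The cone of a morphism $X_\gamma\to X_\delta$ of the second kind is the string complex of the concatenation of $\gamma$ and $\delta$, with the labels induced from $X_\gamma[1]$ and $X_\delta$.
\end{enumerate}
\end{proposition}

\begin{lemma}\label{order}
The following hold in $\Kb(\proj\Lambda)$.
\begin{enumerate}[{\rm (1)}]
\item A weighted presilting complex is a direct sum of string complexes. As weighted complexes, the $X_\gamma$ are indecomposable, and they are pairwise non-isomorphic even after shifting weights.
\item A direct sum of string complexes is presilting if and only if the graded arcs are compatible.
\item Let $\Gamma$ be a graded spine. Then $\bigoplus_{e\in\Gamma}X_e$ generates $\Kb(\proj\Lambda)$. If the flip replaces $e$ by $e'=s^{-1}ht$, there is a triangle $X_{e'}\to X_s\oplus X_t\to X_e\to X_{e'}[1]$.
\end{enumerate}
\end{lemma}
\begin{proof}
The weights define a $\Z$-covering of $\Lambda$, and a $\Z$-covering of $\Sigma^\circ$ in which the cyclic orderings of the lifted graph become linear. Weighted complexes are complexes over the covering of $\Lambda$. Finitely many of them involve only the lifts of edges with weights in a finite interval. These lifts form a finite graph, whose algebra is gentle and has no oriented cycles, and whose surface is an incompressible subsurface of the covering. So Proposition \ref{ops} applies, and (1) follows.

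The space $\Hom(X_\gamma,X_\delta[i])$ is the direct sum of the morphism spaces from a fixed lift of $\gamma$ to all lifts of $\delta$. Represent the arcs by geodesics of a complete hyperbolic metric on $\Sigma^\circ$, so that all lifts are in minimal position. A crossing, or a self-crossing, then gives a non-zero morphism of positive degree in one of the two directions. Two ends at a common vertex have lifts in both orders, so they give morphisms in both directions. These have opposite degrees, equal to the difference of the labels up to sign. Apart from identity maps there are no other basis elements, and this proves (2).

Each edge of $G$ is homotopic to a reduced path along the edges of $\Gamma$. By Proposition \ref{ops}(3), applied to suitable lifts, each $P_e$ therefore lies in the thick subcategory generated by $\bigoplus_{e\in\Gamma}X_e$. The same result gives triangles
\[X_s\to X_e\to Y\to X_s[1],\qquad X_t\to Y\to X_{e'}[1]\to X_t[1],\]
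where $Y$ is a string complex of $s^{-1}h$. By the octahedral axiom, the fibre of the composite $X_e\to X_{e'}[1]$ is an extension of $X_t$ by $X_s$. It splits by (2). At a leaf only one of the two triangles is needed.
\end{proof}

\subsection{Lifting}

Choose signs $\varepsilon(h)=-\varepsilon(\bar h)$ and put $\omega=\sum_h\varepsilon(h)C_h^{m(h)}$. Let $\sigma$ be the involution of $\Lambda$ which multiplies $\alpha_h$ by $\varepsilon(h)\varepsilon(h^+)$. Looking at the basis of paths, we see that $\omega$ is a non-zero-divisor of positive weight, that $\omega a=\sigma(a)\omega$ for all $a\in\Lambda$, and that $A=\Lambda/\Lambda\omega$.

Write $\bar X=X\otimes_\Lambda A$, and let $X^\sigma$ be the twist of $X$ by $\sigma$. Since $Y\omega\simeq Y^\sigma$, any $X,Y\in\Kb(\proj\Lambda)$ give an exact sequence
\begin{equation}\label{les}
\Hom(X,Y^\sigma[i])\xrightarrow{\ \omega\ }\Hom(X,Y[i])\to\Hom(\bar X,\bar Y[i])\to\Hom(X,Y^\sigma[i+1]).
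\end{equation}

\begin{lemma}\label{lift}
Let $T\in\Kb(\proj A)$ be presilting. After multiplying all weights by a positive integer, there is a weighted presilting complex $X\in\Kb(\proj\Lambda)$ with $\bar X\simeq T$.
\end{lemma}
\begin{proof}
(1) We show that $T^\sigma\simeq T$ and that $T$ can be weighted. Consider the group of rescalings $\alpha_h\mapsto c_h\alpha_h$ for which $(\prod_{h\text{ at }v}c_h)^{m_v}$ is independent of $v$. Its identity component $H$ is a torus acting on $A$, and it contains the one-parameter subgroup defined by the weights. It also contains $\sigma$, because $\sigma$ lies in the connected subgroup where all the products $\prod_{h\text{ at }v}c_h$ equal $1$.

The group $U=\prod_i\Aut_A(T^i)$ acts on the variety of differentials on the terms $T^i$, and so does $U\rtimes H$. Since $\Hom(T,T[1])=0$, the $U$-orbit of the differential $\partial$ of $T$ is open (cf.\ \cite{HS}). There are finitely many open orbits and $H$ is connected, so $H$ preserves this orbit. Hence $T^\sigma\simeq T$, and the stabilizer of $\partial$ in $U\rtimes H$ surjects onto $H$. A maximal torus of the stabilizer also surjects onto $H$. So a positive multiple of our one-parameter subgroup lifts to the stabilizer, and its weight spaces make $T$ weighted.

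(2) Lift the $T^i$ to weighted projective $\Lambda$-modules $X^i$, and lift $\partial$ to maps of weight zero. Suppose that $\partial^2\equiv0$ modulo $\omega^r$, where $r\geq1$. Then $\partial^2$ induces a chain map $T\to T^{\sigma^r}[2]$, which is null-homotopic by (1). So $\partial^2\equiv\partial b+b\partial$ modulo $\omega^{r+1}$ for maps $b:X^i\to X^{i+1}\omega^r$ of weight zero, and then $(\partial-b)^2\equiv0$ modulo $\omega^{r+1}$. For large $r$ there are no non-zero maps $X^i\to X^{i+2}\omega^r$ of weight zero. After finitely many steps we thus obtain a weighted complex $X$ with $\bar X=T$.

(3) Let $i>0$. For both $Y=X$ and $Y=X^\sigma$, the third term of \eqref{les} vanishes, so the first map is surjective. This map raises weights, and the weights of these spaces are bounded below. Hence $\Hom(X,X[i])=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{model}]
Put $T_\gamma=\bar X_\gamma$. Rescaling the terms of a string complex gives $X_\gamma^\sigma\simeq X_\gamma$. By \eqref{les} and the argument in step (3) above, a sum of complexes $T_\gamma$ is presilting if and only if the sum of the $X_\gamma$ is. By Lemma \ref{order}, this means that the arcs are compatible.

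For compatible $\gamma$ and $\delta$, the map $\Hom(X_\gamma,X_\delta)\to\Hom(T_\gamma,T_\delta)$ is surjective by \eqref{les}. So the weight zero part of $\End(T_\gamma)$ is local. It follows that the finite-dimensional algebra $\End(T_\gamma)$ is local \cite{GG}. Now suppose that $T_\gamma\simeq T_\delta$, where each of the two arcs is compatible with itself. Then $T_\gamma\oplus T_\delta$ is presilting, so $\gamma$ and $\delta$ are compatible. Some homogeneous component of the isomorphism is invertible. It lifts to a homogeneous map $X_\gamma\to X_\delta$, which is invertible by Nakayama's lemma. Hence $\gamma=\delta$.

With Lemma \ref{order}(3), this shows that $\Gamma\mapsto T(\Gamma)$ is an injective map to basic tilting complexes. That lemma also gives a triangle $T_{e'}\to T_s\oplus T_t\to T_e\to T_{e'}[1]$. Its second map is a right approximation by the summands other than $T_e$, because $T(\mu_e^+(\Gamma))$ is presilting. It is minimal because $T_{e'}$ is indecomposable and is not one of those summands. This proves the formula for mutation.

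Finally, let $T$ be a basic tilting complex. By Lemmas \ref{lift} and \ref{order}, it is the sum of the $T_\gamma$ for $n$ distinct compatible graded arcs. Consider the components $R$ of the complement of $V$ and these arcs. If $R$ contained no hole, then \eqref{region} would make it a bigon, so two of the graded arcs would coincide. Hence there are at most $|F|$ components. On the other hand,
\[\sum_R\chi(R)=2-2g-|V|+n=|F|.\]
So each $R$ is a disc with exactly one hole, and the arcs form a graded spine.
\end{proof}

\section{A proof of the connectedness theorem}\label{s:proof}

We prove Theorem \ref{connected} by induction on $n$. The induction hypothesis shows that all graded spines with a given dual arc lie in one component. It then remains to show that this component does not depend on the arc, which we do in three cases according to the number of holes.

\subsection{Preliminaries}

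A \emph{dual arc} is a simple arc with endpoints in $F$ and interior in $\Sigma^\circ$, up to isotopy. Each edge $e$ of a spine has a dual arc $e^*$, which crosses $e$ once and meets no other edge. A dual arc $a$ has a class $[a]\in H_1(\Sigma,F;\Z/2)$. This class is non-zero exactly when $a$ joins two distinct holes or is a non-separating loop. Let $[\rho]\in H_1(\Sigma,F;\Z/2)$ be the Lefschetz dual of $\rho$. Its boundary is the sum of the holes of odd perimeter.

Let $Y$ be a connected union of dual arcs, or a closed bigon bounded by two of them, such that $\Sigma\setminus Y$ is connected. Filling each end of $\Sigma\setminus Y$ with a new hole gives a closed surface $\Sigma_Y$. We restrict $\eta$ and $\rho$ to it and denote the result by $S_Y$. The new holes may have non-positive perimeter. For a single arc $a$ we have the following.
\begin{itemize}
\item If $a$ joins $z\neq z'$, there is one new hole, of perimeter $p(z)+p(z')-2$.
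\item If $a$ is a non-separating loop at $z$, there are two new holes, whose perimeters add up to $p(z)-2$.
\item The restriction of $\rho$ vanishes if and only if $[\rho]\in\{0,[a]\}$.
\end{itemize}

A spine is \emph{weakly admissible} if the face of each hole $z$ has $p(z)$ sides and each cycle $c$ has length $\rho(c)$ modulo $2$. This depends only on $p$ and $\rho$.

\begin{lemma}\label{exist}
\begin{enumerate}[{\rm (1)}]
\item A weakly admissible spine is carried to a spine with a grading by a homeomorphism which drags one vertex along a closed path.
\item Let $p:F\to\Z_{>0}$ satisfy \eqref{GB}, and let $\rho\in H^1(\Sigma\setminus F;\Z/2)$ take the value $p(z)$ around each hole $z$. Assume that $|V|\geq2$, or that $|V|=1$, $|F|\leq2$ and $\rho\neq0$. Then a weakly admissible spine exists.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The difference of $\eta_\Gamma$ and $\eta$ vanishes around all vertices and holes, and it is even. So it lies in $2H^1(\Sigma;\Z)$, and we can cancel it by dragging a vertex. Now apply Lemma \ref{gradable}.

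(2) We use induction on $n$. If $g=0$ and $|F|=1$, then $|V|\geq2$ and any tree will do. If $g=0$, $|F|=2$ and $|V|=1$, a single loop will do.

In the other cases with $|F|\geq2$, join a hole $z$ of largest perimeter to another hole by a dual arc $a$. If $|V|=1$, then $g\geq1$ and we choose $[a]\neq[\rho]$. The new hole has positive perimeter by \eqref{GB}. Take a weakly admissible spine of $\Sigma_a$. In the face of the new hole, add a diagonal which crosses $a$ once and leaves $p(z)-1$ sides of that face on the side of $z$.

If $F=\{z\}$ and $g\geq1$, choose a non-separating loop $a$ with $[a]\neq[\rho]$. We can write $p(z)-2=4g-4+2|V|$ as a sum of two positive integers of parity $\rho(a)$. This is clear if $p(z)-2\geq4$. Otherwise $g=|V|=1$, and $\rho(a)=[\rho]\cdot[a]=1$. Take a weakly admissible spine of $\Sigma_a$ with these two perimeters, and add an edge crossing $a$ once. If the new cycles have the wrong parity, slide one end of this edge to the next corner.
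\end{proof}

\begin{lemma}\label{tether}
Consider a connected, possibly punctured, surface with a base point $x$ and at least two target points. Any two simple arcs from $x$ to targets are joined by a sequence of such arcs in which consecutive arcs are disjoint and have different targets.
\end{lemma}
\begin{proof}
Suppose that $\alpha$ and $\beta$ cross. Follow $\beta$ from $x$ to its first crossing with $\alpha$, and then follow $\alpha$. The resulting arc can be made disjoint from $\alpha$, and it crosses $\beta$ fewer times than $\alpha$ does. So it is enough to treat disjoint arcs $\alpha,\beta$ with the same target. Every component of the complement of $\alpha\cup\beta$ is adjacent to $x$. Hence some arc from $x$ to another target is disjoint from both.
\end{proof}

\subsection{Reduction along a dual arc}

From now on $S$ is flexible, and we assume Theorem \ref{connected} for all smaller $n$. By Lemma \ref{exist}, $\Sp(S)$ is not empty.

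Suppose first that $g=0$ and $|F|=1$, or that $g=0$ and $|F|=|V|=2$. A graded spine $\Gamma$ is then a tree, or a loop with one pendant edge. Give its vertices multiplicity one. By Lemma \ref{gradable} and Theorems \ref{model} and \ref{aac}, applied to $A_\Gamma$, the graph $\Sp(S)$ is connected. We exclude these two cases in what follows, so that $n\geq3$.

Define a subgroup $B$ of $H_1(\Sigma,F;\Z/2)$ by
\[B=\{0\}\ \text{ if }|V|\geq3,\qquad B=\{0,[\rho]\}\ \text{ if }|V|=2.\]
A dual arc $a$ is \emph{good} if $[a]\notin B$ and the new holes of $S_a$ have positive perimeter. Then $S_a$ is a flexible graded surface whose spines have $n-1$ edges.

\begin{proposition}\label{reduce}
Let $a$ be good. Graded spines having $a$ as a dual arc exist, and they all lie in one component $\comp a$ of $\Sp(S)$.
\end{proposition}
\begin{proof}
Let $\Gamma'$ be a graded spine of $S_a$; one exists by Lemma \ref{exist}. The component $R$ of $\Sigma\setminus\Gamma'$ containing $a$ is a disc with two holes $z,z'$, or an annulus with one hole. A spine of $S$ containing $\Gamma'$ has one more edge $e$. This edge lies in $R$, and it separates $z$ from $z'$, or joins the two boundary circles. Such an arc is unique up to sliding its ends along $\partial R$, and $e^*=a$.

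Sliding one end by one step changes $w(e)$ by $\pm1$. In the annulus we can therefore achieve the winding number prescribed by the labels. In the disc, \eqref{region} shows that this happens when $e$ leaves $p(z)-1$ sides of $R$ on the side of $z$, which is possible because $p(z),p(z')\geq1$. In both cases the graded \emph{completions} of $\Gamma'$ exist, and they are obtained from one another by sliding both ends together, that is, by flips at $e$.

Every graded spine with dual arc $a$ is a completion, and $\Sp(S_a)$ is connected. So it suffices to show, for each edge $f=\{h,\bar h\}$ of $\Gamma'$, that some completion of $\Gamma'$ is connected to a completion of $\mu_f^+(\Gamma')$. Let $s^{-1}ht$ be the flip of $f$ in $\Gamma'$. We produce this arc by flipping only $e$ and $f$.

Call the two corners of $\Gamma'$ which follow $h$ and $\bar h$ \emph{critical}. Under flips at $e$, the ends $x,\bar x$ of $e$ visit all corners of $R$. If some corner of $R$ is not critical, we may therefore assume that at most one end of $e$ lies in a critical corner. If all corners of $R$ are critical, then all sides of $R$ are $f$. Since $\Gamma'$ has another edge, $R$ is then a monogon bounded by $f$. After naming the ends suitably, we are in one of the four cases below. The products are computed in the surface cut along $\Gamma'\setminus f$.

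(a) No end of $e$ is in a critical corner. Then flipping $f$ gives $s^{-1}ht$.

(b) Only $x$ is in a critical corner, namely the one following $h$, and $\bar h$ is not directly followed by $h$. Flipping $f$ gives $f_1=x^{-1}ht$, which starts directly after $\bar x$. Now $x$ is followed by $s$, so flipping $e$ gives
\[s^{-1}xf_1=s^{-1}ht.\]
If $f$ ends at a leaf of $\Gamma'$, then $s$ or $t$ is omitted throughout.

(c) Only $x$ is in a critical corner, and $\bar h,h,x,s$ are consecutive, so that $t=s$. Put $l=\bar h$. Flipping $f$, then $e$, then $f$ again gives successively
\[l_1=x^{-1}lx,\qquad x_1=s^{-1}xl_1=s^{-1}lx,\qquad x_1l_1x_1^{-1}=s^{-1}ls.\]

(d) The ends $h,x,\bar x,\bar h,t$ are consecutive, so that $s=t$. The same three flips give
\[f_1=x^{-1}ht,\qquad x_1=f_1^{-1}xf_1,\qquad t^{-1}f_1x_1=t^{-1}ht.\]

In each case we reach a graded spine containing $\mu_f^+(\Gamma')$.
\end{proof}

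\subsection{Three or more holes}

Assume that $|F|\geq3$. If exactly two holes have odd perimeter, let $z_0$ have the largest perimeter among the other holes. Otherwise let $z_0$ have the largest perimeter among all holes. The right side of \eqref{GB} is non-negative, so for any two further holes $z\neq z'$ we have
\[p(z_0)\geq2,\qquad p(z_0)+p(z)+p(z')\geq5.\]

Every dual arc $a$ from $z_0$ to another hole is good. Indeed, the new hole has positive perimeter, and by the choice of $z_0$ the boundaries of $[a]$ and $[\rho]$ differ. Every graded spine has such a dual arc, since its dual graph is connected. So each component of $\Sp(S)$ is of the form $\comp a$.

Let $a$ and $b$ be disjoint dual arcs from $z_0$ to distinct holes $z$ and $z'$. The new hole of $S_{a\cup b}$ has perimeter $q=p(z_0)+p(z)+p(z')-4\geq1$, so $S_{a\cup b}$ has a graded spine by Lemma \ref{exist}. Note that $(p(z)-1)+(p(z')-1)\leq q$. So in the face of the new hole we can draw two disjoint diagonals, crossing $a$ and $b$ respectively, which cut off $z$ with $p(z)-1$ sides and $z'$ with $p(z')-1$ sides. By \eqref{region}, the result is a graded spine of $S$ with dual arcs $a$ and $b$. Thus $\comp a=\comp b$. By Lemma \ref{tether} all the components $\comp a$ coincide, and this case is proved.

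\subsection{Moving a dual arc across vertices}

Now assume that $|F|\leq2$. If $|F|=2$, we write $F=\{z_0,z_1\}$ with $p(z_0)\geq p(z_1)$, and we consider only dual arcs joining $z_0$ to $z_1$. In this case
\[p(z_0)+p(z_1)=4g+2|V|\geq6,\]
so such an arc is good as soon as $[a]\notin B$. If $|F|=1$, then $g\geq1$, and we consider non-separating loops.

\begin{lemma}\label{cover}
Every component of $\Sp(S)$ is of the form $\comp a$ for a good arc $a$ of this kind.
\end{lemma}
\begin{proof}
A graded spine $\Gamma$ has a dual arc $e^*$ of this kind. The new holes of $S_{e^*}$ have positive perimeter, because $\Gamma\setminus e$ is a graded spine of it. So $e^*$ is good unless $|V|=2$ and $[e^*]=[\rho]$. In that case $\Gamma\setminus e$ is bipartite, so $e$ is the only loop of $\Gamma$.

Since $n\geq3$, at least two edges join the two vertices. Flip one of them which has an end directly followed by an end of $e$. It becomes a second loop, and the first part of the proof applies to the new spine.
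\end{proof}

Two disjoint dual arcs differ by a \emph{vertex move} if they bound a bigon whose interior contains exactly one vertex and no hole. Write $\tilde a$ for the isotopy class of $a$ in $(\Sigma,F)$, where $V$ is forgotten, and call $a$ a \emph{lift} of $\tilde a$. Any two lifts are joined by vertex moves. We call $\tilde a$ good if $[a]\notin B$.

\begin{lemma}\label{move}
If good arcs $a$ and $a'$ differ by a vertex move, then $\comp a=\comp{a'}$.
\end{lemma}
\begin{proof}
Let $Y$ be the closed bigon and $u$ its vertex. The new holes of $S_Y$ have positive perimeter. For $|F|=2$, the perimeter is $p(z_0)+p(z_1)-4\geq2$. For $|F|=1$, one new hole comes from $S_a$ and the other from $S_{a'}$. If $S_Y$ has only one vertex, then $\rho$ does not vanish on it, since $[a]\notin B$. So $S_Y$ has a graded spine by Lemma \ref{exist}.

Add an edge $e$ of the correct winding number which crosses $Y$ once, from $a$ to $a'$. For $|F|=1$ this is done by sliding one end. For $|F|=2$ we let $e$ have $u$, $z_0$ and $p(z_0)-3\geq0$ sides of the face on one side, and use \eqref{region}.

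Now attach $u$ as a leaf, by an edge running alongside $e$ to one of the two ends of $e$. The two choices give graded spines related by a flip of this pendant edge. In one of them $e^*=a$, and in the other $e^*=a'$.
\end{proof}

\begin{proposition}\label{forget}
A good class $\tilde a$ has good lifts, and they all define the same component $\comp{\tilde a}$.
\end{proposition}
\begin{proof}
For $|F|=2$ all lifts are good, and Lemma \ref{move} applies.

Let $F=\{z\}$ and $N=p(z)-2=4g-4+2|V|$. Orient $\tilde a$. For a lift $a$, let $q(a)$ be the perimeter of the new hole on its left. Then $q(a)\equiv\rho(a)$ modulo $2$, and $a$ is good exactly when $q(a)$ lies in
\[I=\{q\mid 1\leq q\leq N-1,\ q\equiv\rho(a)\bmod 2\}.\]
This set has at least two elements. This is clear for $N\geq6$. If $N=4$, then $g=1$ and $|V|=2$, so $\rho(a)=[\rho]\cdot[a]=1$ and $I=\{1,3\}$.

A vertex move pushes $a$ along a \emph{tether}, that is, along a simple arc from $a$ to a vertex. It lowers $q$ by two if the tether is on the left of $a$, and raises $q$ by two otherwise. In particular, good lifts exist.

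Join two good lifts by a chain of vertex moves, and suppose that the largest value $M$ of $q$ on the chain exceeds $\max I$. Let $b$ be a term with $q(b)=M$. Its two neighbours are $b_\tau$ and $b_{\tau'}$, obtained by pushing $b$ along left tethers $\tau$ and $\tau'$. Apply Lemma \ref{tether} to the surface cut along $b$, with base point on the left side of $b$ and with targets $V$. We get left tethers $\tau=\tau_0,\dots,\tau_r=\tau'$ such that consecutive ones are disjoint and end at different vertices. We can push along two such tethers at once, so we may replace $b_\tau,b,b_{\tau'}$ by the chain
\[b_{\tau_0},\ b_{\tau_0\tau_1},\ b_{\tau_1},\ b_{\tau_1\tau_2},\ \dots,\ b_{\tau_r}.\]
On it $q$ takes only the values $M-2$ and $M-4$, and $M-4\geq\max I-2\geq\min I$.

Repeating this removes all values above $\max I$ and creates none below $\min I$. Symmetrically, we remove the values below $\min I$. All terms are then good, and Lemma \ref{move} applies.
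\end{proof}

By Lemma \ref{exist}(1), we obtain the following criterion for good classes $\tilde a$ and $\tilde b$.
\begin{itemize}
\item[$(*)$] We have $\comp{\tilde a}=\comp{\tilde b}$ if both are classes of dual arcs of one weakly admissible spine. The same holds if $\tilde a$ occurs in a weakly admissible spine and $\tilde b$ occurs in a flip or inverse flip of it.
\end{itemize}
By Lemma \ref{cover}, it remains to prove that $\comp{\tilde a}$ is independent of $\tilde a$. From now on we consider dual arcs up to isotopy in $(\Sigma,F)$ and omit the tilde.

\subsection{Two holes}

If $g=0$, there is only one arc from $z_0$ to $z_1$ and we are done. Let $g\geq1$. Call two such arcs \emph{adjacent} if they are disjoint and their union is a non-separating circle. Adjacent arcs have different homology classes.

\emph{Step 1. Adjacent good arcs $a,b$ satisfy $\comp a=\comp b$.}
The surface $\Sigma_{a\cup b}$ has two new holes. Give them positive perimeters $q,q'$, of the parity prescribed by $\rho$, with
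\[q+q'=p(z_0)+p(z_1)-4\geq4.\]
Take a weakly admissible spine by Lemma \ref{exist}(2). Its two faces form an annulus in $\Sigma$ with core $a\cup b$. Draw an edge $e$ across the annulus which meets the core once, in $a$. Slide one of its ends, if necessary, so that the new cycles have the correct parity.

If $p(z_1)\geq2$, draw a second edge across the annulus, meeting the core once in $b$, so that the faces have $p(z_0)$ and $p(z_1)$ sides. The result is weakly admissible, with dual arcs $a$ and $b$.

If $p(z_1)=1$, draw instead a loop $e'$ around $z_1$, based at an end of $e$ and running alongside $e$ and then $a$. The result is weakly admissible, and the dual arc of $e'$ is $b$. Sliding that end of $e$ along $e'$ is part of a flip or an inverse flip at $e$. This flip moves $e$ across $z_1$, after which the dual arc of $e'$ is $a$.

In both cases $(*)$ applies.

\emph{Step 2. Any two good arcs are joined by a chain of adjacent good arcs.}
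Let $a_0$ be good. Choose $2g$ simple loops at $z_1$, disjoint from each other and from $a_0$, which cut $\Sigma$ into a $4g$-gon. Let $L$ be the set of these loops with both orientations. For $x\in\pi_1(\Sigma\setminus z_0,z_1)$, let $\varphi_x$ be the mapping class which drags $z_1$ along $x$. If $x$ is simple, non-separating and disjoint from $a_0$, then $\varphi_x(a_0)$ is adjacent to $a_0$.

Every arc from $z_0$ to $z_1$ has the form $\varphi_{x_1}\cdots\varphi_{x_r}(a_0)$ with $x_i\in L$. The arcs $\varphi_{x_1}\cdots\varphi_{x_i}(a_0)$ form a chain of adjacent arcs. Only the homology class $[\rho]$ can fail to be good, so all arcs adjacent to a non-good arc are good. A non-good term $\psi(a_0)$ of the chain lies between $\psi\varphi_x(a_0)$ and $\psi\varphi_y(a_0)$ for some $x,y\in L$. To bypass it, it suffices to show that the arcs $\varphi_x(a_0)$, for $x\in L$, are joined by chains among themselves.

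Order $L$ linearly by the positions of the terminal ends around $z_1$, starting from $a_0$. Let $x$ and $y$ be consecutive. Then $\varphi_x^{-1}\varphi_y$ drags $z_1$ along $yx^{-1}$, which is a diagonal of the $4g$-gon cutting off one corner. This diagonal is simple, non-separating and disjoint from $a_0$. Hence $\varphi_x(a_0)$ and $\varphi_y(a_0)$ are adjacent, as required.

\subsection{One hole}

Let $F=\{z\}$, so that $p(z)=4g-2+2|V|$.

\emph{Step 1. Disjoint good loops $a,b$ with $[a]\neq[b]$ satisfy $\comp a=\comp b$.}
The two classes are linearly independent, so the complement of $a\cup b$ is connected. A neighbourhood $W$ of $a\cup b$ is a one-holed torus or, only when $g\geq2$, a pair of pants. Give the one or three new holes of $\Sigma_{a\cup b}$ positive perimeters, of the parities prescribed by $\rho$, with sum $p(z)-4$. This is possible because the sum is even, at least $2$ in the first case, and at least $6$ in the second.

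Take a weakly admissible spine of $\Sigma_{a\cup b}$, and add two disjoint edges $e$ and $e'$ crossing $W$ with dual arcs $a$ and $b$. We have to adjust two parities, one for each new edge.

In the pair of pants, each of $e$ and $e'$ has an end which is alone on its boundary circle, and we slide these ends as needed. In the torus, put all four ends in one corner, where they occur in the order $e,e',e,e'$. Moving the last one, two or three ends to the next corner changes the two parities by $(0,1)$, $(1,1)$ or $(1,0)$. In both cases we obtain a weakly admissible spine, and $(*)$ applies.

\emph{Step 2. Disjoint good loops $a,b$ with $[a]=[b]$ satisfy $\comp a=\comp b$.}
Here $b$ separates the surface cut along $a$. If $g=1$, this surface is an annulus and $b=a$. If $g\geq2$, one of the two pieces has positive genus. It contains three loops at $z$, disjoint from $a$ and $b$, with classes $x$, $y$ and $x+y$, where $x\cdot y=1$. These classes are non-zero, and they differ from $[a]$ because $[a]\cdot x=[a]\cdot y=0$. At most one of them is $[\rho]$. So one of the three loops is good, and we apply Step 1 twice.

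\emph{Step 3. Any two good loops $a,b$ satisfy $\comp a=\comp b$.}
We use induction on the number of crossings. Follow $b$ from $z$ to its first crossing with $a$. This segment of $b$ and the two halves of $a$ form two simple loops $a_1$ and $a_2$. Both can be made disjoint from $a$, and both cross $b$ fewer times than $a$ does. Since $[a]=[a_1]+[a_2]$ does not lie in the subgroup $B$, some $a_i$ is good. Then $\comp a=\comp{a_i}$ by Steps 1 and 2, and $\comp{a_i}=\comp b$ by induction.

This finishes the proof of Theorem \ref{connected}. \qed

\end{document}
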